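\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ev}{\operatorname{ev}}

\title{Torsion of hypertight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every hypertight contact structure on a closed 3--manifold has finite Giroux torsion, and that its Lutz modifications along any incompressible pre-Lagrangian torus are pairwise non-isomorphic. The contact form is not assumed to be nondegenerate. The proof is dynamical: in the absence of contractible periodic orbits, torsion forces the Reeb flow to have many disjoint invariant open sets, and their volume bounds their number.
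\end{abstract}

\section{Introduction}

This article shows that twisting a hypertight contact structure along an incompressible torus never gives the same contact manifold twice.

\begin{theorem}\label{main}
Let $\xi$ be a hypertight contact structure on a closed manifold $V$ of dimension three.
\begin{enumerate}
\item[(i)] The Giroux torsion of $\xi$ is finite.
\item[(ii)] For every incompressible pre-Lagrangian torus $T\subset V$, the Lutz modifications $\xi_k$, $k\ge 0$, of $\xi$ along $T$ are pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

On every closed, oriented, irreducible, toroidal manifold, Bourgeois and Colin \cite{BC} construct a family of hypertight structures which contact homology distinguishes up to isotopy. It consists of the Lutz modifications of one particular structure, whose Reeb field is transverse to a norm minimising surface. They point out that their argument does not give non-isomorphism in general. The earlier work of Colin \cite{Co2,Co3} and of Honda, Kazez and Mati\'c \cite{HKM} gives it for an unspecified infinite subfamily. We obtain non-isomorphism for the whole family (see also Section~\ref{general}), and the starting structure may be any hypertight one.

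Colin, Giroux and Honda ask whether tight contact structures have finite torsion \cite[Question 5]{CGH}. Part (i) answers this for hypertight structures. Finiteness was known on torus bundles \cite{Gi1,Gi2}, for universally tight structures along tori that meet another incompressible torus essentially \cite{Co2}, and for the examples of \cite{Co3,HKM}. Ghiggini and Honda \cite{GH} obtain it along a separating torus when a twisted Ozsv\'ath--Szab\'o invariant is not a torsion element. There are also criteria for the torsion to vanish, in terms of fillings \cite{Ga} or of the homotopy classes of Reeb orbits \cite{BTZ}. The main new case is that of a torus adjacent to a hyperbolic piece on which nothing is known about $\xi$ except hypertightness.

In this generality one cannot list the periodic orbits, and we do not compute contact homology. We show instead that every few turns of torsion create a compact invariant set which separates the cover associated with the torus (Proposition~\ref{barrier}). This leads to a bound on the torsion in terms of the contact form (Theorem~\ref{key}). Two known families of holomorphic curves are used. The first consists of the cylinders of Wendl \cite{We}, followed down a cobordism as in \cite{ABW}. The second consists of Bishop discs, which exist in the absence of contractible orbits by Hofer \cite{Hof}; Eliashberg and Hofer \cite{EH} already used such discs to constrain a Reeb flow. The idea of measuring torsion in the cover associated with the torus is due to Giroux and Colin \cite{Co3}.

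We call a contact form, and its kernel, \emph{hypertight} if the Reeb flow has no contractible periodic orbit. By \cite{Hof} and geometrisation, the manifold is then irreducible and the structure universally tight. Manifolds are connected and oriented. Contact structures are positive and, unless stated otherwise, cooriented.

\section{The family and its invariants}

On $T^2\times\R$, with coordinates $q=(x,y)\in\R^2/\Z^2$ and $t$, put
\[
e_t=(\cos t,-\sin t),\qquad \alpha_0=\langle e_t,dq\rangle=\cos t\,dx-\sin t\,dy .
\]
A \emph{layer} of length $b-a$ is an embedded copy of $(T^2\times[a,b],\ker\alpha_0)$. The \emph{torsion} $\Tor(\xi)$ is the supremum of the integers $N$ for which there is a layer of length $2\pi N$, or zero if there is none.

A torus $T$ is \emph{pre-Lagrangian} if it is an interior level of a layer. Fix such a layer, which we call the \emph{slab}. The \emph{Lutz modification} $\xi_k$ is obtained by replacing $e_t$ with $e_{g(t)}$ on the slab, where $g'>0$, $g(t)=t$ near $a$ and $g(t)=t+2\pi k$ near $b$.

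Let $T$ be any incompressible torus in a closed irreducible manifold $V$. The cover $Y_T$ with group $\pi_1(T)$ is diffeomorphic to $T^2\times\R$ (see \cite{Co3}). Let $\tau(\xi,T)$ be the torsion of the lift of $\xi$ to $Y_T$. In a tight manifold, a layer of length $2\pi$ is incompressible by Bennequin's inequality. Hence $\Tor(\xi)\le\sup_T\tau(\xi,T)$.

\begin{theorem}\label{key}
Let $\alpha$ be a hypertight form on a closed Riemannian 3--manifold $V$, with kernel $\xi$ and Reeb field $R$. Let $T$ be an incompressible torus such that no component of $V$ cut along $T$ is an interval bundle. Suppose that $\tau(\xi,T)\ge 4n+5$, with $n\ge4$. Then the flow of $R$ has $n-3$ pairwise disjoint nonempty invariant open sets, and
\[
n\le C\bigl(1+\|R\|_{L^\infty}^4\,\|d\alpha\|_{L^4}^4\bigr),
\]
where $C$ depends only on $V$ and its metric.
\end{theorem}

\section{Finiteness of the torsion}

Theorem~\ref{key} is proved in Sections~\ref{cob} to~\ref{count}. We first build a cobordism from a form which is standard on a long layer down to $\alpha$. In Section~\ref{walls}, families of cylinders cut this cobordism into compartments. In Section~\ref{discs}, large discs produce an invariant set in each compartment, and Section~\ref{count} bounds the number of these sets. Interval bundles are treated in Section~\ref{special}.

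\subsection{A cobordism}\label{cob}

Write $Y=Y_T$ and $H=\pi_1(T)$. Let $\tilde T$ be the plane stabilised by $H$ in the universal cover $\tilde V$. By \cite{JS}, the boundaries of essential singular annuli in $V$ cut along $T$ have at most two slopes on $T$; see the proof of \cite[Lemme 3.1]{BC}. Call a primitive class $h\in H$ of any other slope \emph{generic}. No nontrivial power of such an $h$ lies in $gHg^{-1}$ with $g\notin H$. This has two consequences.
\begin{enumerate}
\item[(G1)] Loops of class $h$ and of bounded length stay in a compact subset of $Y$.
\item[(G2)] For $g\notin H$, a bounded neighbourhood of an $h$--invariant line in $\tilde V$ meets a bounded neighbourhood of $g\tilde T$ in a bounded set.
\end{enumerate}
Indeed, the centraliser of $h$ is $H$, so the elements $g$ for which $g^{-1}hg$ lies in a given finite set form finitely many cosets $Hg$. This gives (G1). If infinitely many powers of $h$ were in $gHF$ with $F$ finite, the quotient of two of them would be in $gHg^{-1}$. This gives (G2).

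A linear change of coordinates, at the cost of one turn, brings us to the following situation. The manifold $Y=T^2\times\R$ contains the layer $L=T^2\times[0,8\pi(n+1)]$, both coordinate circles are generic, and $\alpha$ is a positive multiple of $\alpha_0$ on $L$. Since $H$ is separable \cite{Ha}, $L$ embeds in a finite cover $V_1$ of $V$ which is a quotient of $Y$. All data will be defined on the closed manifold $V_1$ and lifted to $Y$ or $\tilde V$ without change of notation.

Let $L_0$ be $L$ shortened by $3\pi/4$ on each side. Extend $\alpha_0$ to a form for $\xi$ on $V_1$ and multiply it by a large constant $B$. On $L$, replace the result by $r(t)\alpha_0$, where the plane curve $r(t)e_t$ is as follows. It follows the unit circle over $L_0$, leaves it along the tangent line at each end of $L_0$, and joins the circle of radius $B$ less than a quarter turn further. We smooth it, keeping it locally convex. Call the resulting form $\beta$.

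A closed orbit of $\beta$ in $L$, of class $\lambda\in\Z^2$, occurs where the tangent line to this curve is normal to $\lambda$. Its period is $|\lambda|$ times the distance from that line to the origin. This distance is at least $1$, and the straight parts are diagonal. So, for large $B$:
\begin{quote}
the least period of $\beta$ is $1$, it is attained exactly on the Morse--Bott tori $t\in\frac\pi2\Z$ of $L_0$, and all contractible orbits have period greater than $2$.
\end{quote}

Rescale $\alpha$ so that $\alpha<\beta$. Choose a nondecreasing family $\alpha_s$ of forms for $\xi$, equal to $\alpha$ for $s\le-1$ and to $\beta$ for $s\ge0$. On $\R\times V_1$ put $\omega=d(e^s\alpha_s)$, and choose a compatible $J$ with $J\partial_s=R_{\alpha_s}$ and $J\xi=\xi$. We require that:
\begin{itemize}
\item for $s\le-1$, $J$ is the lift of a translation invariant structure $J_\alpha$ on $\R\times V$;
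\item for $s\ge0$, $J$ is translation invariant, and $J\partial_t=e_t'$ over $L_0$.
\end{itemize}
The function $e^s$ is strictly plurisubharmonic. We make a small generic perturbation of $J$ in $\{-1<s<0\}$ which keeps this property.

On $[0,\infty)\times L_0$, the functions $P_\nu=e^s\cos(t-\nu)$ and $Q_\nu=\langle q,e_\nu\rangle$, the latter defined up to a constant, satisfy
\begin{equation}\label{CR}
dQ_\nu\circ J=e^{-s}dP_\nu .
\end{equation}

\begin{lemma}\label{max}
Suppose that $T^2\times[\nu-\frac\pi2,\nu+\frac\pi2]\subset L_0$, and put $G_\nu=\{|t-\nu|<\frac\pi2,\ P_\nu>1\}$. A compact connected holomorphic curve whose boundary is nonempty and misses $G_\nu$ is disjoint from $G_\nu$.
\end{lemma}

\begin{proof}
By (\ref{CR}), $d(e^{-s}dP_\nu\circ j)=0$ on the curve. Thus $P_\nu$ obeys the maximum principle, and it equals $1$ on the frontier of $G_\nu$.
\end{proof}

We use positivity of intersections throughout. Unless two holomorphic curves share an open subset, their interior intersections are isolated, count positively, and persist under small perturbations. Here is a first consequence.

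\begin{lemma}\label{shift}
Let $v,v'$ be proper $J_\alpha$--holomorphic maps from connected open surfaces to $\R\times Y$ or to $\R\times\tilde V$. Let $F$ be the set of pairs $(z,z')$ such that $v(z)$ and $v'(z')$ differ only in the coordinate $s$. If $F$ is compact, it is empty.
\end{lemma}

\begin{proof}
If a translate of $v'$ shared an open subset with $v$, the two images would coincide by unique continuation, and $F$ would not be compact. Hence the set of $c\in\R$ such that $v$ meets the translate of $v'$ by $c$ is open. It is also a continuous image of $F$, so it is compact, and therefore empty.
\end{proof}

\subsection{Walls}\label{walls}

Put $c_j=8\pi j+4\pi$ for $0\le j\le n$, and let $c$ be one of the numbers $c_j$ or $c_j\pm\frac{3\pi}2$. By (\ref{CR}), the surfaces
\[
\{|t-c|<\tfrac\pi2,\quad P_c=\text{const}\ge1,\quad Q_c=\text{const}\}
\]
are holomorphic cylinders. Each has two positive ends, at orbits of period $1$ on the tori $t=c\pm\frac\pi2$. These \emph{standard} cylinders are regular and of index two when the ends are free to move in these tori \cite{We}.

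The \emph{wall} $W(c)$ is the connected component which contains them in the moduli space of such cylinders in $\R\times V_1$. Its members are lifted to maps $u\colon\R\times S^1\to\R\times Y$ with ends in $L$. We call $u(\sigma,\cdot)$ the \emph{loops} of $u$. The walls $W(c_j)$ are the \emph{main walls}, and the others are the \emph{guards}. The loops of main walls have class $\pm h$ and those of guards have class $\pm h'$, where $h,h'$ are the two coordinate classes. For every $\nu$ to which Lemma~\ref{max} applies,
\begin{equation}\label{avoid}
\text{the members of $W(c)$ miss $\{s>0,\ t=\nu\}$ if $|\nu-c|>\pi$.}
\end{equation}

The function $\mu_u(\sigma)=\int_{S^1}e^{s(u(\sigma,\theta))}d\theta$ is strictly convex and proper. Let $\mathcal N(c)$ be the space of parametrised members of $W(c)$, with their ends in a fixed order, for which $\mu_u$ is minimal at $0$. It is a circle bundle over $W(c)$. Put $\ev(u)=u(0,0)$.

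\begin{lemma}\label{moduli}
The wall $W(c)$ is a surface without boundary. Its members have uniformly bounded gradient and project into a fixed compact set $Y_0=T^2\times I$. The map $\ev\colon\mathcal N(c)\to\R\times Y$ is proper, and over $\{s\gg0\}$ it is a diffeomorphism onto $\{t=c\}$.
\end{lemma}

\begin{proof}
Suppose that $u$ lies in $\{s\ge0\}$. By (\ref{avoid}), $s\circ u$ vanishes on the open set where $\pi<|t-c|<\frac{5\pi}4$. This set is therefore empty, by strict subharmonicity of $e^s$, and $u$ stays over $L_0$. The form $d(\arctan P_c)\wedge dQ_c$ is nonnegative on $u$ by (\ref{CR}). Its integral is zero by Stokes, because $Q_c$ is constant on the asymptotic orbits. So $P_c$ and $Q_c$ are constant, and $u$ is standard. Every other member enters $\{-1<s<0\}$, and is somewhere injective since its ends are simple. It is thus regular for generic $J$.

The Hofer energy is uniformly bounded by Stokes. If the gradients were unbounded, rescaling would give a nonconstant finite energy plane in the cobordism or in one of the two symplectisations. By \cite{Hof}, its positive end would give either a contractible orbit of $\alpha$, or a contractible orbit of $\beta$ of period at most $2$. Neither exists. The loops therefore have bounded length, and (G1) provides $Y_0$.

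Suppose that $\ev(u_k)$ is bounded. A subsequence converges in $C^\infty_{loc}$ to a cylinder $u$ for which $\mu_u$ is minimal at $0$. By strict convexity, both ends of $u$ are positive. Their periods are at least $1$ and their sum is at most $2$, so both equal $1$. No action is left for another level, and Morse--Bott compactness \cite{BEHWZ} gives convergence in $\mathcal N(c)$.

Finally, if $s(\ev(u))$ is large, the bound on the loops forces $u$ to lie in $\{s\ge0\}$. It is then standard, and the last assertion follows.
\end{proof}

A point outside the image of $\ev$ is said to be on the \emph{right} or on the \emph{left} of $W(c)$ according as a path from it to the region $t\gg0$ has even or odd intersection with $\ev$. This is well defined, because every loop can be homotoped into that region.

Members of two different walls are disjoint. Indeed, the set of pairs which meet is open by positivity of intersections. It is closed because the asymptotic tori are distinct, and it contains no pair of standard cylinders. Consequently $W(c')$ lies entirely on the right of $W(c)$ if $c'>c$, and entirely on its left if $c'<c$.

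We now pass to the negative end. For $X\subset\R\times Y$, let $X_\infty\subset Y$ be the closed set of limits of sequences $y_k$ with $(s_k,y_k)\in X$ and $s_k\to-\infty$. Put $Z^\circ(c)=\ev(\mathcal N(c))_\infty$. A point $y\notin Z^\circ(c)$ inherits the side of $(s,y)$ for $s\ll0$, and this side is locally constant in $y$. If $X$ lies on one side of $W(c)$, then so does $X_\infty\setminus Z^\circ(c)$.

Suppose that $u_k\in\mathcal N(c)$ and $s(\ev(u_k))\to-\infty$. After translation in $s$, a subsequence converges in $C^\infty_{loc}$ to a $J_\alpha$--holomorphic cylinder $v$ of finite energy. We call $v$, or its projection to $Y$, a \emph{limit annulus} of $W(c)$. Since $\mu_v$ is minimal at $0$, the map $v$ is proper and has two positive ends.

By \cite{Hof}, every sequence of loops $v(\sigma_k,\cdot)$ with $\sigma_k\to\pm\infty$ has a subsequence whose projections converge smoothly to a closed orbit of $R$. This orbit is traversed positively at $+\infty$ and negatively at $-\infty$. These \emph{asymptotic orbits} need not be unique, as $\alpha$ may be degenerate. Let $Z(c)\subset Y$ be the union of the limit annuli of $W(c)$. It contains $Z^\circ(c)$.

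\begin{lemma}\label{link}
If $W(c)$ is a main wall and $W(c')$ a guard, then $Z(c)\cap Z(c')=\emptyset$.
\end{lemma}

\begin{proof}
Say $c<c'$. For disjoint loops $\ell,\ell'$ in $Y$, let $\lk(\ell,\ell')$ be the intersection number of $\ell'$ with a homotopy pushing $\ell$ into the region $t\ll0$. This number is unchanged when the pair is moved along disjoint cylinders in a product $[s_1,s_2]\times Y$. It vanishes for the orbits at the positive ends of the two walls.

Let $\Lambda$ bound the gradients. Let $O$ and $O'$ be the unions of the closed orbits of $R$ of length at most $\Lambda$ in the classes $\pm h$ and $\pm h'$ respectively. These sets are disjoint, and compact by (G1). Fix $\epsilon$ much smaller than their distance and than the injectivity radius. Call a loop \emph{straight} if its projection is $\epsilon$--close to a loop contained in a single orbit of $O\cup O'$.

A holomorphic annulus of zero $d\alpha$--area projects into a single trajectory. So, by compactness, a loop $u(\sigma,\cdot)$ is straight whenever $u([\sigma-1,\sigma+1]\times S^1)$ lies in $\{s\le-1\}$ and has sufficiently small $d\alpha$--area. The total $d\alpha$--area in $\{s\le-1\}$ is bounded by Stokes. Hence the heights $s\le-1$ reached by the non-straight loops of any one cylinder form a set of uniformly bounded measure.

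Let $v=\lim u_k$ and $v'=\lim u_k'$ be limit annuli of the two walls. We can choose a bounded sequence $s_k<-1-\Lambda$ such that all loops of $u_k$ and $u_k'$ which meet $\{|s-s_k|\le\Lambda\}$ are straight. For large $k$, cut each cylinder along the two loops on which $\mu=e^{s_k}$. This gives a lower part in $\{s\le s_k+\Lambda\}$ and two upper branches in $\{s\ge s_k-\Lambda\}$. The cutting loops are close to orbits $\gamma_\pm\subset O$ and $\gamma'_\pm\subset O'$, which depend on $k$.

On the upper branches, replace $s$ by $\max(s,s_k+\Lambda)$. This creates no intersection between $u_k$ and $u'_k$, because the points moved project near $O$ and $O'$ respectively. Thus all four numbers $\lk(\gamma_\pm,\gamma'_\pm)$ vanish. The lower part of $u_k'$ then has intersection number zero with $\R\times\gamma_\pm$, so it misses these two cylinders.

Let $\gamma'$ be an asymptotic orbit of $v'$. For large $k$ it is $\epsilon$--close to a loop in the lower part of $u_k'$. Therefore $\lk(\gamma_\pm,\gamma')=0$. By positivity again, the lower part of $u_k$ misses $\R\times\gamma'$, and so does the limit $v$. Symmetrically, $v'$ misses the cylinders over the asymptotic orbits of $v$. Since also $O\cap O'=\emptyset$, the set $F$ of Lemma~\ref{shift} is compact, and hence empty.
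\end{proof}

\subsection{Discs and invariant sets}\label{discs}

Fix $1\le i\le n$. To describe the discs, we translate $t$ so that $8\pi i$ becomes $0$. On the lift of $L$ to $\tilde V$, put $p=-\langle q,e_t'\rangle$ and $z=\langle q,e_t\rangle+pt/2$, so that
\[
\alpha_0=dz+\tfrac12(p\,dt-t\,dp).
\]
Let $\Delta$ be a smooth compact convex domain of the $(t,p)$--plane, contained in $\{|t|\le\frac{5\pi}6\}$ and containing $[-\frac{5\pi}6,\frac{5\pi}6]\times[-2,2]$. Let $S_1$ be the boundary of $\Delta\times[-5,5]$, with its edges rounded in $\{|z|>4\}$. We do this so that, away from the two poles $t=p=0$, it is foliated by horizontal curves homothetic to $\partial\Delta$. These curves are transverse to $\xi$. So the poles are the only singular points of the characteristic foliation, and they are elliptic.

Let $S_\rho$ be the image of $S_1$ under the contact dilation $q\mapsto\rho q$, for $\rho$ a positive multiple of $4$. Over the square $[-\rho,\rho]^2$ of the $q$--plane, $S_\rho$ consists of the two flat faces $t=\pm\frac{5\pi}6$.

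Place $S_\rho$ in the strictly pseudoconvex level $e^s=2$. We apply the filling theorem for spheres with two elliptic points (\cite{Hof}; see \cite{Ye,GS} for arbitrary $J$ near the poles). It says that, as long as the gradients stay bounded, the Bishop family issuing from a pole extends to a connected family of holomorphic discs in $\{e^s\le2\}$ whose boundaries are embedded, are positively transverse to $\xi$, and sweep out $S_\rho$ minus the poles. As in \cite{Hof}, a blow-up of the gradient can occur only in the interior, and gives a finite energy plane. This plane cannot lie in the cobordism, where $e^s$ would be a bounded strictly subharmonic function on it. It cannot lie in the symplectisation of $\alpha$, which is hypertight. So the filling exists for every $\rho$.

Each disc $D$ of the filling satisfies
\begin{equation}\label{area}
\int_D\omega=2\int_{\partial D}\alpha_0\le2\int_{S_\rho}|d\alpha_0|=C_1\rho .
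\end{equation}
On the other hand, one of these discs covers an area of order $\rho^2$ in the $q$--plane. To state this, let $\vartheta$ be a nonnegative 2--form of integral one supported in $(0,1)^2$, and let $\vartheta_\lambda$ be its translate by $\lambda\in\Z^2$. We pull these forms back to $\R\times\tilde V=\R\times\R^2\times\R$.

\begin{lemma}\label{wind}
If $\partial D$ passes through the point $q=0$ of a face, then $\sum_\lambda|\int_D\vartheta_\lambda|\ge\rho^2/4$.
\end{lemma}

\begin{proof}
The sphere misses $G_{\pm7\pi/6}$, so $D$ does too, by Lemma~\ref{max}. Consider a point of $\partial D$ on the face $t=\frac{5\pi}6$. There $P_{7\pi/6}=1$ and $P_{5\pi/6}=2$, so both functions have a local maximum on $D$. By (\ref{CR}), $Q_{7\pi/6}$ and $Q_{5\pi/6}$ have nonnegative derivative along $\partial D$ at this point. On the other face, the same holds for $Q_{-7\pi/6}=Q_{5\pi/6}$ and $Q_{-5\pi/6}=Q_{7\pi/6}$. Thus on \emph{both} faces the velocity of $\partial D$ satisfies
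\[
\dot x<0,\qquad |\dot y|\le\sqrt3\,|\dot x| .
\]
Let $w$ be the winding number function of the projection of $\partial D$ to the $q$--plane. All arcs of this projection in $[-\rho,\rho]^2$ run in the same direction, so $w$ is monotone in $y$ there. Over $|x|\le\rho/4$, the arc through the origin stays in $|y|<\rho/2$. For such $x$, the function $w$ therefore changes by at least one, with a fixed sign, between $-\rho\le y\le-\rho/2$ and $\rho/2\le y\le\rho$. We have $\int_D\vartheta_\lambda=\int w\,\vartheta_\lambda$. Pairing the unit squares of these two rectangles column by column gives the result.
\end{proof}

Let $\mathcal D_i\subset\R\times Y$ be the union of the images of all these discs, for all $\rho$, and put $M_i=(\mathcal D_i)_\infty$.

\begin{lemma}\label{position}
The sets $M_1,\dots,M_n$ are compact and pairwise disjoint, and they miss every $Z(c_j)$. Every path joining two of them meets some $Z(c_j)$.
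\end{lemma}

\begin{proof}
By (\ref{avoid}), no member $u$ of a wall meets the spheres, or the vertical rays above them. In a filling, the set of discs which meet $u$ is thus open and closed. It does not contain the small discs near a pole, so it is empty. Hence $\mathcal D_i$ lies on the right of $W(c)$ if $c<8\pi i$, and on its left otherwise. In particular it lies between $W(c_0)$ and $W(c_n)$, so it projects into $Y_0$.

Given $i$ and $j$, choose a guard $W(c')$ with $c'$ between $8\pi i$ and $c_j$. A point of $M_i\cap Z(c_j)$ would lie outside $Z^\circ(c')$ by Lemma~\ref{link}, and would be on both sides of $W(c')$. So there is no such point. If $i\le j<i'$, it follows that $M_i$ is on the left of $W(c_j)$ and $M_{i'}$ on its right. These sets are thus disjoint, and $Z^\circ(c_j)$ separates them.
\end{proof}

Let $K_i$ be the union of the trajectories of $R$ which are entirely contained in $M_i$. This is a compact invariant set.

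\begin{proposition}\label{barrier}
The set $K_i$ separates the two ends of $Y$.
\end{proposition}

\begin{proof}
Suppose that a path in $Y\setminus K_i$ joins the two components of $Y\setminus Y_0$. Each of its points has a neighbourhood which the flow, at some time, carries off $M_i$. We can therefore replace the path by a finite concatenation of arcs in $Y\setminus M_i$ and of segments of trajectories with ends outside $M_i$.

Lift this path to $\tilde V$. We construct a 2--form $\eta$ dual to it. For each segment of trajectory, take a 3--form $\kappa$ of integral one supported very near one end. Let $\kappa_r$ be its image under the flow at time $r$, and take $\int\iota_R\kappa_r\,dr$ over the duration of the segment. This form is a function times $d\alpha$, and its differential is the difference of two bump forms supported off the lift of $M_i$. For each arc, join the bump forms at its two ends by a compactly supported 2--form, also supported off the lift of $M_i$.

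The sum $\eta$ of these forms has compact support and is a function times $d\alpha$ near the lift of $M_i$. On $\tilde Y_0=\R^2\times I$ it is closed and, for the right choice of sign, has integral one on horizontal planes. Since $H_c^2(\R^2\times I)=\R$, we can write $\eta=\vartheta+d\zeta$ on $\tilde Y_0$, with $\zeta$ compactly supported.

By the definition of $M_i$, there is $s_0\le-1$ such that the parts in $\{s\le s_0\}$ of all the discs lie over the region where all $\Z^2$--translates of $\eta$ are multiples of $d\alpha$. Let $\chi(s)$ equal $1$ for $s\le s_0$ and $0$ for $s\ge0$. Let $\Omega_\lambda$ be the translate by $\lambda$ of $\vartheta+d(\chi\zeta)$. By Stokes, $\int_D\Omega_\lambda=\int_D\vartheta_\lambda$ for every disc $D$.

The supports of the $\Omega_\lambda$ have bounded overlap. In $\{s\ge s_0\}$, the area of $D$ is at most a constant times $\int_D\omega$. In $\{s\le s_0\}$, each $\Omega_\lambda$ restricts on $D$ to a bounded multiple of the nonnegative form $d\alpha$, whose integral there is at most $e^{-s_0}\int_D\omega$ by Stokes. So (\ref{area}) gives
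\[
\sum_\lambda\Bigl|\int_D\vartheta_\lambda\Bigr|\le C_2\,\rho ,
\]
with $C_2$ independent of $\rho$ and $D$. For large $\rho$ this contradicts Lemma~\ref{wind}.
\end{proof}

\subsection{Counting the invariant sets}\label{count}

Put $K=K_1\cup\dots\cup K_n$. The components of $Y\setminus K$ are invariant, and exactly two of them, $U_-$ and $U_+$, are unbounded. A \emph{passage} of a path is a subarc whose interior misses $K$ and whose ends lie on two different sets $K_i$. By Lemma~\ref{position}, every passage meets a limit annulus of a main wall. This annulus misses $K$, so it lies in the same component of $Y\setminus K$ as the interior of the passage.

Choose a path from $U_-$ to $U_+$ with the least possible number $r$ of passages. By Proposition~\ref{barrier}, $r\ge n-1$. Let $U_1,\dots,U_r$ be the components containing the successive passages. They are distinct and bounded, since otherwise a shortcut would reduce $r$. In each $U_a$, choose a limit annulus $A_a$ of a main wall.

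Let $\mathcal S_a\subset V$ be the union of the trajectories which meet the image of $A_a$ in $V$. This set is open. Indeed, a limit annulus does not project into a trajectory, so its intersections with the strips over trajectories persist under perturbation.

\begin{lemma}\label{embed}
The sets $\mathcal S_2,\dots,\mathcal S_{r-1}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $A,A'$ be limit annuli of main walls, each lying in a bounded component of $Y\setminus K$. Let $\tilde A,\tilde A'\subset\tilde V$ be strips covering them, and let $g\notin H$. We claim that $\tilde A'\cap g\tilde A=\emptyset$.

By (G2), this intersection is bounded. Every trajectory which meets the closure of $g\tilde A$ stays at bounded distance from $g\tilde T$. By (G2) again, no lift of an asymptotic orbit of $A'$ does so. These lifts therefore miss the closure of $g\tilde A$, and the symmetric statement holds too. Since $J_\alpha$ is invariant under $g$, Lemma~\ref{shift} applies to the two strips and proves the claim.

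Now suppose that $\mathcal S_a$ meets $\mathcal S_b$, with $a\ne b$ and $1<a<r$. As $U_a$ is invariant and disjoint from $A_b$, there is $g\notin H$ such that the image of $g\tilde A_b$ in $Y$ meets $U_a$. This image is unbounded by (G2), so it contains a path from $U_a$ to $U_-\cup U_+$. By the claim, no passage of this path lies in a bounded component. Stopping inside the first passage, if there is one, we get a path without passages from $U_a$ to $U_-$ or to $U_+$. Splicing it into the minimal path gives a path from $U_-$ to $U_+$ with at most $r-a+1$ or at most $a$ passages. Both numbers are less than $r$, a contradiction.
\end{proof}

This proves the first assertion of Theorem~\ref{key}. We turn to the inequality.

Let $b_1$ be the first Betti number of $V$. Take any $b_1+1$ of the sets of Lemma~\ref{embed}, and call their union $\mathcal S$. By invariance, each form $\mathbf 1_{\mathcal S_a}d\alpha$ is closed as a current. Since $\dim H^2(V;\R)=b_1$, there is a linear combination $f$ of these indicator functions such that $f\,d\alpha$ is exact, $|f|\le1$, and $f=1$ on one of the sets, say $\mathcal S_a$.

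Hodge theory and the embedding $W^{1,4}\subset C^0$ give a continuous coclosed 1--form $\zeta$ with
\[
d\zeta=f\,d\alpha,\qquad \|\zeta\|_{L^\infty}\le C_3\|d\alpha\|_{L^4(\mathcal S)},
\]
where $C_3$ depends only on the Riemannian manifold $V$. On $\mathcal S_a$ the form $\alpha-\zeta$ is smooth, by elliptic regularity, and closed. So it has the same integral on all the loops of $A_a$. Passing to the limit, it has the same integral on a positively traversed closed orbit and on a negatively traversed one. Thus $(\alpha-\zeta)(R)$ is not everywhere positive, and
\[
1\le C_3\,\|R\|_{L^\infty}\|d\alpha\|_{L^4(\mathcal S)} .
\]
Take fourth powers and sum over disjoint groups of $b_1+1$ sets. We obtain
\[
\Bigl\lfloor\frac{n-3}{b_1+1}\Bigr\rfloor\le C_3^4\,\|R\|^4_{L^\infty}\|d\alpha\|_{L^4}^4 ,
\]
which completes the proof of Theorem~\ref{key}.\qed

\subsection{Two special cases}\label{special}

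Suppose first that $V$ is finitely covered by a torus bundle. It then has a characteristic finite cover which is a torus bundle with unipotent or hyperbolic monodromy. In this cover, every incompressible torus is a fibre of some fibration. Isomorphisms lift to the cover, and $\xi_k$ lifts to a modification along parallel fibres. Both parts of Theorem~\ref{main} then follow from the work of Giroux \cite{Gi1,Gi2}: on a torus bundle, universally tight structures have finite torsion; those with a pre-Lagrangian fibre are obtained by gluing the two sides of a layer; and adding full turns to this layer changes the isomorphism class.

From now on, $V$ is not finitely covered by a torus bundle. If $T$ does not satisfy the hypothesis of Theorem~\ref{key}, it bounds a twisted interval bundle over the Klein bottle on one side, and the other side is not an interval bundle. As in \cite{BC}, glue two copies of the other side to $T^2\times[0,1]$. This gives a double cover of $V$ in which $T$ lifts to a torus satisfying the hypothesis, with the same $Y_T$. Since $V$ has finitely many double covers, we conclude that
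\begin{equation}\label{finite}
\sup_T\tau(\xi,T)<\infty .
\end{equation}
This proves part (i) of Theorem~\ref{main}.

\section{Distinguishing the modifications}\label{dist}

In this section we assume only that $\xi$ is universally tight and satisfies (\ref{finite}). Let $T$ be an incompressible pre-Lagrangian torus. We compute the effect of the modifications on all the numbers $\tau(\cdot,T')$, and deduce part (ii).

\subsection{Twisting}

Let $\eta$ be a universally tight structure on $Y=T^2\times\R$. Let $\phi(\eta)$ be the supremum of the lengths of the layers which induce the identity on $H_1=\Z^2$, or zero if there is none. When $\phi>0$, the torsion equals $\lceil\phi/2\pi\rceil-1$. Let $Y^{(m)}$ be the cover with group $m\Z^2$.

By the classification of Giroux and Honda \cite{Gi2,Hon}, $\phi$ is the supremum of the twisting angles of the regions bounded by two incompressible convex tori, and these angles are additive. We use the following consequences.
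\begin{enumerate}
\item[(a)] The number $\phi$ is the same for $Y$ and for $Y^{(m)}$.
\item[(b)] A Lutz modification of coefficient $k$ along an incompressible pre-Lagrangian torus of $Y$ adds $2\pi k$ to $\phi$.
\item[(c)] Let $t_1<\dots<t_r$, with $t_{i+1}-t_i<\pi$. Suppose that a Legendrian link, with its contact framing, is smoothly isotopic to a union of closed characteristic leaves of $\alpha_0$, one on each torus $t=t_i$, framed by these tori. Then $\phi\ge t_r-t_1$. (The components lie on disjoint convex tori having these slopes.)
\item[(d)] A Legendrian knot isotopic to an essential simple curve on $T^2\times\{0\}$ has nonpositive twisting relative to this torus. (Compact subsets of $Y$ embed in the model $\ker\alpha_0$, where this is Kanda's inequality \cite{Ka}.)
\end{enumerate}
We write $\phi(\xi,T')$ for the twisting of the lift of $\xi$ to $Y_{T'}$, in a fixed basis of $\pi_1(T')$. Whether it vanishes does not depend on the basis.

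A Lutz modification along a \emph{plane} does not change the contact manifold; this phenomenon is used by Colin in \cite{Co1,Co3}. Explicitly, let $N_t$ be the linear map of $\R^2$ which sends $e_t$ to $e_{g(t)}$ and $e_t'$ to $e'_{g(t)}/g'(t)$. For any centre $q_0$, the map
\[
\Psi_{q_0}(q,t)=\bigl(q_0+N_t(q-q_0),\,t\bigr)
\]
of $\R^2\times[a,b]$ pulls $\langle e_{g(t)},dq\rangle$ back to $\alpha_0$, and it is the identity near the boundary. In particular, all the $\xi_k$ are universally tight.

\subsection{Tori disjoint from $T$}

\begin{lemma}\label{add}
Let $T'$ be an incompressible torus disjoint from the slab, and let $d(T')$ be the number of compact lifts of $T$ to $Y_{T'}$. Then $d(T')\le2$ and
\[
\phi(\xi_k,T')=\phi(\xi,T')+2\pi k\,d(T').
\]
\end{lemma}

\begin{proof}
The region between two consecutive compact lifts finitely covers a component of $V$ cut along $T$, which is then an interval bundle. With three lifts, all components would be interval bundles, and $V$ would be covered by a torus bundle. So $d(T')\le2$.

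Let $\eta$ be the lift of $\xi_k$ to $Y=Y_{T'}$. Let $\eta'$ be the lift of $\xi$, modified along the compact lifts of the slab only. By (b), it suffices to prove that $\phi(\eta)=\phi(\eta')$. We show that $\phi(\eta)\le\phi(\eta')$; the reverse inequality is proved in the same way.

Take a layer for $\eta$, and a compact set $T^2\times I$ containing it and a compact lift of $T'$. Only finitely many noncompact lifts of the slab meet this set, and each is a thickened plane or a thickened cylinder. In the layer, choose closed leaves at levels $t_1<\dots<t_r$ as in (c), with $t_r-t_1$ close to the length of the layer, and with slopes different from those of these cylinders. Choose an isotopy in $T^2\times I$ from this link to a link of linear curves near $T'$, disjoint from all slabs.

Pass to $Y^{(m)}$ and keep one lift of the track of each component. Let $X$ be the union of these lifts. Each track stays at bounded distance from a linear circle, and so does each cylindrical slab over $T^2\times I$. Two linear circles of given distinct slopes meet in a number of points independent of $m$. Hence $X$ meets each noncompact slab in a bounded number of sets of bounded diameter, uniformly in $m$.

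To each of these sets apply $\Psi_{q_0}^{-1}$, with $q_0$ chosen in the set. If two images meet, merge the two sets and start again. This process stops after a bounded number of steps, with sets whose diameters are still bounded independently of $m$. For large $m$, the images are then embedded and disjoint. Extending by the identity, we get a contact embedding from $\eta$ to $\eta'$, defined near $X$. It sends the initial link to a Legendrian link for $\eta'$, and the isotopy to an isotopy ending at the same framed linear link. By (a) and (c), $\phi(\eta')\ge t_r-t_1$.
\end{proof}

\subsection{Tori which cross $T$}

The next argument compares Thurston--Bennequin numbers, in the spirit of \cite{Ka,Co2}.

\begin{lemma}\label{cross}
If the incompressible torus $T'$ cannot be isotoped off $T$, then $\phi(\xi_k,T')=0$ for $k\ge1$.
\end{lemma}

\begin{proof}
Put $T'$ in minimal position, so that it meets the slab in parallel essential vertical annuli. Suppose that $Y_{T'}$ contains an incompressible layer for $\xi_k$. Take a closed leaf $\gamma$ in this layer whose class $h$ is not parallel to the annuli. With its contact framing, $\gamma$ is isotopic to a curve $\ell\subset T'$ framed by $T'$. We choose $\ell$ to cross the annuli minimally, along $j\ge1$ vertical arcs.

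The element $h$ acts on the tree dual to $T$ with translation length $j$. So in $\tilde V/\langle h\rangle$ all lifts of the slab are planar, and $\ell$ crosses $j$ of them, once each. Apply $\Psi_{q_0}^{-1}$ on each lift, with the centre on $\ell$ for those that $\ell$ crosses. This is an isomorphism from $\xi_k$ to $\xi$ on $\tilde V/\langle h\rangle$, and it fixes $\ell$.

Along a vertical arc, the contact framing of $\xi_k$ is that of $\xi$ minus $k$. The isomorphism therefore adds $jk$ to the framing of $\ell$, and the image of $\gamma$ has twisting $jk>0$ relative to $T'$. This knot and its isotopy to $\ell$ embed in a finite cover of $Y_{T'}$, contradicting (d).
\end{proof}

We can now prove part (ii) of Theorem~\ref{main}. For a given structure, call an isotopy class of incompressible tori \emph{active} if $\phi>0$. Call it \emph{isolated} if it is active and can be made disjoint from every active class. The isolated classes have pairwise disjoint representatives \cite{FHS}, so there are finitely many of them by Haken's finiteness theorem. The sum
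\[
\Sigma(\xi_k)=\sum_{T'\ \mathrm{isolated}}\tau(\xi_k,T')
\]
is an isomorphism invariant. It is finite by (\ref{finite}) and Lemmas~\ref{add} and~\ref{cross}.

Let $0\le k<l$. Since $T$ is active for $\xi_k$, every class isolated for $\xi_k$ is disjoint from $T$. Such a class remains active for $\xi_l$, and its torsion does not decrease. By Lemma~\ref{cross}, every class active for $\xi_l$ is disjoint from $T$. It is then active for $\xi_k$ as well: either $d(T')=0$ and $\phi$ is unchanged, or $Y_{T'}$ contains a compact lift of the slab. Hence every class isolated for $\xi_k$ is isolated for $\xi_l$. Finally, $T$ is isolated for $\xi_l$, and $d(T)\ge1$. Therefore
\begin{equation}\label{growth}
\Sigma(\xi_l)\ge\Sigma(\xi_k)+l-k ,
\end{equation}
and $\xi_k$ and $\xi_l$ are not isomorphic.\qed

\section{Generalisations}\label{general}

The same arguments apply to several tori, and to structures which become hypertight only in a finite cover.

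\begin{theorem}\label{several}
Let $V$ be a closed 3--manifold which is not finitely covered by a torus bundle, and let $\xi$ be a contact structure whose lift to some finite cover is hypertight. Let $T_0,\dots,T_n$ be disjoint incompressible pre-Lagrangian tori. For $\mathbf k\in\N^{n+1}$, let $\xi_{\mathbf k}$ be the modification of coefficient $k_i$ along each $T_i$.

Then every $\xi_{\mathbf k}$ has finite torsion. If $\mathbf k\ne\mathbf l$ and $k_i\le l_i$ for all $i$, then $\xi_{\mathbf k}$ and $\xi_{\mathbf l}$ are not isomorphic.
\end{theorem}

\begin{proof}
A layer of length $2\pi N$ lifts to a layer of the same length in any finite cover. So (\ref{finite}) descends from the hypertight cover to $\xi$, which is also universally tight. By Section~\ref{dist}, both properties are preserved by a Lutz modification. It remains to modify one torus at a time and to apply (\ref{growth}).
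\end{proof}

In one of their cases, Bourgeois and Colin use a family of structures which are not coorientable \cite[Section 3.3]{BC}. An isomorphism between two of them would lift to the coorientation double cover, where Theorem~\ref{several} applies to the two lifts of the torus. So in every case the structures of \cite[Th\'eor\`eme 1.1]{BC} are pairwise non-isomorphic.

One would like to replace ``hypertight'' by ``universally tight'' in Theorem~\ref{main}. We do not prove this. Section~\ref{dist} reduces it to (\ref{finite}), but Proposition~\ref{barrier} uses the absence of contractible orbits of arbitrarily large period.

\end{document}
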